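\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Inversion arrangements and complete intersections]{Rational smoothness,
inversion arrangements, and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

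\begin{abstract}
    Slofstra proved that an element $w$ of a finite Weyl group is rationally
    smooth exactly when its inversion arrangement is free and has as many
    chambers as the Bruhat interval $[e,w]$ has elements, and that the
    coexponents of the arrangement are then the exponents of $w$. We give a
    short proof which uses no classification, no pattern avoidance, and no
    computer. It applies to every finite Coxeter group, and it also proves the
    factorization of the Poincar\'e polynomial by which the exponents are
    defined.
\end{abstract}
\maketitle

\section{Introduction}

The reflecting hyperplanes of a finite Coxeter group $W$ form a free arrangement
for a simple reason: the gradients of the basic invariants are a basis for the
module of vector fields tangent to the hyperplanes. If the invariants have
degrees $d_1+1,\ldots,d_l+1$, then the coexponents of the arrangement are
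$d_1,\ldots,d_l$, while the Hilbert series of the coinvariant algebra gives
$\sum_{x \in W} q^{\ell(x)} = \prod_i [d_i+1]_q$. Here $[m]_q = 1 + q + \cdots +
q^{m-1}$.

An element $w \in W$ is \emph{rationally smooth} if $P_w(q) = \sum_{x \leq w}
q^{\ell(x)}$ is palindromic. In a Weyl group this is equivalent to rational
smoothness of the Schubert variety of $w$ \cite{Ca94}. The main theorem of
Slofstra \cite[Theorem 3.3]{Sl15} states that a Weyl group element $w$ is
rationally smooth if and only if its inversion arrangement $\mcI(w)$ is free
with coexponents satisfying $\prod_i (1+d_i) = |[e,w]|$, and that in this case
$P_w(q) = \prod_i [d_i+1]_q$. In type $A$, one direction goes back to Oh,
Postnikov, and Yoo \cite{OPY08}.

Slofstra's proof starts from the type-by-type decomposition theorems of
\cite{Ga98,Bi98,BP05,OY10}, and adds a case analysis in type $E$. The
arrangements left over are handled by the computer-assisted theorem of Barakat
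and Cuntz \cite{BC12} and by six further machine computations. The converse uses
the pattern criterion of Billey and Postnikov \cite{BP05}, and checks their
patterns one at a time. A later paper \cite{Sl16} gives another route in the
smooth case, also with computer checks.

In this paper we show that the classical argument works for every rationally
smooth $w$. The union of the graphs of the linear maps $x \leq w$ turns out to be
a complete intersection, and its equations take the place of the basic
invariants. We obtain the equations as traces of matrices. For the converse we
attach an arrangement to each vertex of the Bruhat graph of $[e,w]$, and carry
freeness down the edges by a counting argument. Besides textbook facts, we quote
only a criterion of Wiebe for complete intersections and a freeness criterion of
Ziegler and Abe--Yoshinaga. Neither concerns Coxeter groups.

We prove all of \cite[Theorem 3.3]{Sl15}, for all finite Coxeter groups.
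Slofstra's method gives the additional information, included in his abstract but
not in that theorem, that $\mcI(w)$ is \emph{inductively} free. We do not reprove
this supplement.

Several of our ideas have precedents. For smooth Schubert varieties, Akyildiz and
Carrell \cite{AC12} obtain the factorization of $P_w(q)$ from a complete
intersection, and Webster and Williamson \cite{WW08} compute the Hochschild
homology of the corresponding bimodule. The material on flags in Section
\ref{S:flags} is due to Soergel \cite{So07} (see also \cite{Fi08}); we prove the
little that we need. When $w$ is smooth, the module of splines in Section
\ref{S:traces} is the equivariant cohomology of a Hessenberg or Lusztig variety
\cite{BHL25}. Hessenberg varieties were linked to free arrangements in
\cite{AHMMS}, triangular bases of splines for dihedral groups appear in
\cite{BHLMP}, and our use of traces was suggested by the categorical traces of
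\cite{GHW}. In the converse, Lemma \ref{L:HLSS} is due to Hultman, Linusson,
Shareshian, and Sj\"ostrand \cite{HLSS09}. The idea of moving freeness along an
edge with the Abe--Yoshinaga theorem is from \cite{Sl16}, where the hypothesis of
that theorem is verified by computer in rank three.

\subsection{Organization}
Section \ref{S:background} collects the results we quote, and Section
\ref{S:main} states the results we prove. Sections \ref{S:flags} and
\ref{S:traces} lead from rational smoothness to freeness. Section
\ref{S:converse}, which can be read independently of them, supplies the step
needed for the converse. Section \ref{S:further} poses a question.

\section{Background and notation}\label{S:background}

\subsection{Coxeter groups and divided differences}
Let $W$ be a finite Coxeter group of rank $l$, acting on the Euclidean space $V$
spanned by its roots. The letter $t$ always denotes a reflection, with positive
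root $\alpha_t$ and hyperplane $H_t$, and $s$ denotes a simple reflection. We
write $\Fix(g)$ for the fixed space of $g \in W$, so that $\det g = (-1)^{\codim
\Fix(g)}$. If $t_1,\ldots,t_k$ have linearly independent roots, then $\Fix(t_1
\cdots t_k) = \bigcap_i H_{t_i}$ \cite{Ca72}.

Let $R = \R[V]$, with $V = V^*$ in degree one and $(xf)(p) = f(x^{-1}p)$. Let
$R_+$ be the ideal generated by $V$. Put $\partial_s f = (f - sf)/\alpha_s$, and
let $\partial_x$ be the composite of these operators along a reduced word for
$x$. The following facts are standard \cite[Chapter IV]{Hi82}.
\begin{enumerate}[(D1)]
    \item $\partial_x = \sum_{y \leq x} c_{x,y}\, y$, where the $c_{x,y}$ are
        rational functions with products of roots as denominators, and
        $1/c_{x,x}$ is a product of roots.
    \item The functionals $f \mapsto (\partial_x f)(0)$, $x \in W$, are linearly
        independent.
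    \item For $\lambda \in V$ we have $\partial_x(\lambda f) = (x\lambda)\,
        \partial_x f + \sum_t (\lambda,\alpha_t^\vee)\, \partial_{xt} f$, summed
        over all $t$ with $\ell(xt) = \ell(x)-1$.
\end{enumerate}

\subsection{Hyperplane arrangements}
An arrangement $\mcA$ is a finite set of linear hyperplanes in $V$. For a
subspace $X$, let $\mcA_X$ consist of those which contain $X$. Let $\Der(\mcA)$
be the graded $R$-module of polynomial maps $\theta : V \to V$ with $\theta(H)
\subseteq H$ for all $H \in \mcA$. If this module is free, then $\mcA$ is
\emph{free}, and the degrees of a homogeneous basis are its \emph{coexponents}.
Complexification does not affect these notions. By Saito's criterion,
$\theta_1,\ldots,\theta_l \in \Der(\mcA)$ form a basis if and only if their
determinant is a product of defining forms, one for each $H \in \mcA$. For
homogeneous $\theta_i$, it is equivalent that they be independent over $R$ with
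degrees summing to $|\mcA|$ \cite[Section 4.2]{OT92}.

Given a total order on $\mcA$, a \emph{broken circuit} is a minimal dependent
subset with its last element removed, and an \emph{nbc-set} is a subset
containing no broken circuit. An nbc-set is independent, and if its intersection
is $X \neq V$ then it contains the last element of $\mcA_X$. Let $b_{\mcA}(X)$ be
the number of nbc-sets with intersection $X$. This is the absolute value of the
M\"obius function if $X$ is a flat, and zero otherwise \cite[Chapter 3]{OT92}.
Thus it depends only on $X$ and $\mcA_X$, and not on the order. The Poincar\'e
polynomial of $\mcA$ is $Q_{\mcA}(q) = \sum_X b_{\mcA}(X) q^{\codim X}$. By
Terao's theorem, it equals $\prod_i (1+d_i q)$ when $\mcA$ is free with
coexponents $d_i$ \cite[Theorem 4.137]{OT92}.

The \emph{multirestriction} of $\mcA$ to $H \in \mcA$ gives each hyperplane $X$
of $H$ the multiplicity $|\mcA_X| - 1 = b_{\mcA}(X)$. Freeness of
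multirestrictions enters only through the following theorem.

\begin{thm}[Ziegler \cite{Zi89}, Abe--Yoshinaga \cite{AY13}]\label{T:AY}
    Let $H \in \mcA$.
    \begin{enumerate}[(a)]
        \item If $\mcA$ is free, then its coexponents have the form
            $1,d_2,\ldots,d_l$, and the multirestriction to $H$ is free with
            coexponents $d_2,\ldots,d_l$.
        \item If the multirestriction to $H$ is free with coexponents
            $d_2,\ldots,d_l$, then the coefficient of $q^2$ in $Q_{\mcA}(q)$ is
            at least that in $(1+q)\prod_{i \geq 2}(1+d_i q)$, with equality if
            and only if $\mcA$ is free.
    \end{enumerate}
\end{thm}

\subsection{Complete intersections}
Wiebe showed that an Artinian local ring is a complete intersection if the zeroth
Fitting ideal of its maximal ideal is non-zero. For graded quotients of $R$ this
gives the following statement.

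\begin{thm}[{\cite{Wi69}, \cite[Theorem 2.3.16]{BH93}}]\label{T:wiebe}
    Let $K \subseteq R_+$ be a homogeneous ideal of finite codimension in $R =
    \R[p_1,\ldots,p_l]$. Suppose $(a_{ij})$ is an $l \times l$ matrix over $R$
    with $\sum_j a_{ij} p_j \in K$ for all $i$, and $\det(a_{ij}) \notin K$. Then
    $K$ is generated by a regular sequence of $l$ homogeneous polynomials.
\end{thm}

\subsection{The arrangements and the ring of a Bruhat interval}
The \emph{inversion arrangement} of $x \in W$ is $\mcI(x) = \{H_t : tx < x\}$. It
has $\ell(x)$ hyperplanes. Fix $w \in W$ for the rest of the paper, and put
\begin{equation*}
    \mcA_x = \{H_t : tx \leq w\} \qquad (x \leq w).
\end{equation*}
Thus $\mcA_x \supseteq \mcI(x)$, and $\mcA_w = \mcI(w)$.

We regard elements of $R \otimes R$ as polynomials $F(p,p')$ on $V \times V$. Let
$\Gamma_x = \{(p, x^{-1}p) : p \in V\}$, and let $R_x$ be its coordinate ring,
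identified with $R$ through the first coordinate. The restriction of $F$ to
$\Gamma_x$ is written $F_x$, so $(f \otimes g)_x = f \cdot xg$. We will twice use
the following remark.
\begin{enumerate}
    \item[(L)] If $y \neq x$, the linear forms vanishing on $\Gamma_y$ restrict on
        $\Gamma_x$ to the space $(x-y)V$. This is $\R\alpha_t$ if $y = tx$, and
        has dimension at least two if $yx^{-1}$ is not a reflection.
\end{enumerate}
Let $J$ be the ideal of $\bigcup_{x \leq w} \Gamma_x$, and let $\mcO = (R \otimes
R)/J \subseteq \bigoplus_{x \leq w} R_x$. For $F \in J$ and $x \leq w$, let
$\delta_x F$ be the gradient of $F$ in the variable $p$, restricted to
$\Gamma_x$. This defines a map
\begin{equation*}
    \delta_x : J \to \Der(\mcA_x),
\end{equation*}
which is linear over $R = R \otimes 1$. Indeed, if $p \in H_t$ and $tx \leq w$,
then $F$ vanishes at both points $(p \pm c\alpha_t,\ x^{-1}(p + c\alpha_t))$ for
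all $c \in \R$, since they lie on $\Gamma_x$ and $\Gamma_{tx}$. Differentiating
the difference at $c = 0$ gives $(\delta_x F(p), \alpha_t) = 0$.

\section{Main results}\label{S:main}

\begin{thm}\label{T:main}
    For an element $w$ of a finite Coxeter group, the following are equivalent.
    \begin{enumerate}[(a)]
        \item $w$ is rationally smooth.
        \item $\mcI(w)$ is free, and its coexponents satisfy $P_w(q) = \prod_i
            [d_i+1]_q$.
        \item $\mcI(w)$ is free, and its coexponents satisfy $|[e,w]| = \prod_i
            (1+d_i)$.
    \end{enumerate}
\end{thm}

The exponents of $w$ are by definition the integers $m_1,\ldots,m_l$, unique up to
order, with $P_w(q) = \prod_i [m_i+1]_q$. So (b) says that the exponents exist and
are equal to the coexponents. Both directions of the proof pass through the
average length condition of Carrell and Peterson \cite{Ca94},
\begin{equation}\label{E:average}
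    \sum_{x \leq w} \ell(x) = \tfrac12\, \ell(w)\, |[e,w]|,
\end{equation}
which clearly holds if $P_w(q)$ is palindromic.

\begin{thm}\label{T:ci}
    If (\ref{E:average}) holds, then $J$ is generated by $l$ homogeneous
    polynomials $F_1,\ldots,F_l$. If $\deg F_i = d_i+1$, then $P_w(q) = \prod_i
    [d_i+1]_q$, and $\delta_w F_1,\ldots,\delta_w F_l$ is a basis of
    $\Der(\mcI(w))$.
\end{thm}

\begin{example}
    For the longest element we can take $F_i = f_i(p) - f_i(p')$, where the $f_i$
    are basic invariants. Then $\delta_w F_i = \nabla f_i$ is the classical basis.
\end{example}

\begin{thm}\label{T:descend}
    If condition (c) of Theorem \ref{T:main} holds, then $\mcA_x$ is free with
    coexponents $d_1,\ldots,d_l$ for every $x \leq w$.
\end{thm}

\section{Bimodules with flags}\label{S:flags}

A \emph{bimodule} is a finitely generated graded $R \otimes R$-module. We ignore
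shifts of grading, and homomorphisms need not be homogeneous. Note that $R_x
\otimes_R R_y = R_{xy}$. The bimodule $B_s = R \otimes_{R^s} R$ is the coordinate
ring of $\Gamma_e \cup \Gamma_s$. It is free on each side, and there is an exact
sequence
\begin{equation}\label{E:Bs}
    0 \to R \to B_s \to R_s \to 0.
\end{equation}
For each $v \in W$ choose a reduced word $s_1 \cdots s_n$, and form the
Bott--Samelson bimodule
\begin{equation*}
    B(v) = B_{s_1} \otimes_R \cdots \otimes_R B_{s_n}
         = R \otimes_{R^{s_1}} R \otimes_{R^{s_2}} \cdots \otimes_{R^{s_n}} R.
\end{equation*}
It is a submodule of full rank in a direct sum with one term $R_x$ for each
subword, $x$ being the product of the subword. Here $x \leq v$, and $x = v$
exactly once.

The next lemma is the source of everything we deduce from (\ref{E:average}).

\begin{lemma}\label{L:summand}
    The ring $\mcO$ is a free left $R$-module, with a homogeneous basis in
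    degrees $\ell(x)$, $x \leq w$. If (\ref{E:average}) holds, then the bimodule
    $\mcO$ is a direct summand of $B(w)$.
\end{lemma}
\begin{proof}
    The map $R \otimes R \to R^{[e,w]}$, $f \otimes g \mapsto (f\,\partial_x
    g)_{x \leq w}$, has kernel $J$ by (D1). It is surjective by (D2) and the
    graded Nakayama lemma. This proves the first claim.

    Next we recall why $c_{x,y} \neq 0$ for all $y \leq x$ (cf.\ \cite{Dy93}).
    Comparing coefficients in (D3) gives $(y\lambda - x\lambda)\, c_{x,y} =
    \sum_t (\lambda,\alpha_t^\vee)\, c_{xt,y}$. If $\lambda$ and $p$ lie in the
    open fundamental chamber, then $(y\lambda - x\lambda, p) > 0$ for $y < x$.
    By induction on $\ell(x)$, we get $c_{x,y}(p)/c_{y,y}(p) > 0$ for all $x \geq
    y$.

    Since $J$ kills the commutative ring $B(w)$, this ring is an $\mcO$-algebra.
    Define a left $R$-linear map $\tau : B(w) \to R$ by
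    \begin{equation*}
        \tau(f_0 \otimes \cdots \otimes f_n) =
            f_0\, \partial_{s_1}\bigl(f_1\, \partial_{s_2}(f_2 \cdots
            \partial_{s_n} f_n)\bigr).
    \end{equation*}
    For $a,b \in \mcO$ we have $\tau(ab) = \sum_{x \leq w} c_{w,x}\, a_x b_x$, so
    this pairing on $\mcO$ is non-degenerate. Its Gram determinant in a
    homogeneous basis has degree $\sum_{x \leq w} (2\ell(x) - \ell(w))$. Under
    (\ref{E:average}) the determinant is therefore a non-zero constant, and
    $B(w) = \mcO \oplus \{b : \tau(\mcO b) = 0\}$.
\end{proof}

Let $\prec$ be a total order on $W$ refining Bruhat order. For a bimodule $N$, let
$N_{\preceq x}$ be the submodule of elements supported on $\bigcup_{y \preceq x}
\Gamma_y$, and define $N_{\prec x}$ likewise. Homomorphisms preserve these
submodules, and so act on the \emph{layers} $N^x = N_{\preceq x}/N_{\prec x}$.

\begin{defn}
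    A bimodule $N$ \emph{has a flag} if it is the union of the $N_{\preceq x}$,
    and each $N^x$ is a direct sum of copies of $R_x$. A homomorphism between two
    such bimodules is \emph{strict} if it is surjective on every layer.
\end{defn}

Any filtration of $N$ indexed by $(W,\prec)$ with subquotients of this form is the
filtration by support. Since graded projective $R$-modules are free, direct
summands inherit flags.

\begin{lemma}\label{L:order}
    Having a flag and being strict do not depend on the choice of $\prec$.
\end{lemma}
\begin{proof}
    It suffices to exchange two consecutive elements $x \prec y$ which are
    incomparable in Bruhat order. Then $yx^{-1}$ is not a reflection, so by (L)
    there are linear forms $a,b$ which vanish on $\Gamma_y$ and are independent on
    $\Gamma_x$. Let $N$ have a flag, and put $E = N_{\preceq y}/N_{\prec x}$. For
    $n \in E$, the elements $an$ and $bn$ lie in the free $R_x$-module $N^x$, and
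    $b(an) = a(bn)$. Hence $an = a\, r(n)$ for a unique $r(n) \in N^x$, and $r$ is
    a retraction of $E$ onto $N^x$. So $E$ is the direct sum of its submodules
    supported on $\Gamma_x$ and on $\Gamma_y$, and these are the layers for both
    orders.
\end{proof}

\begin{lemma}\label{L:lift}
    Let $N \to N'$ be a strict homomorphism of bimodules with flags.
    \begin{enumerate}[(a)]
        \item $B_s \otimes_R N$ has a flag, and $B_s \otimes_R N \to B_s \otimes_R
            N'$ is strict.
        \item Every homomorphism $B(v) \to N'$ lifts to $N$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (a) List the pairs $x < sx$ by increasing $\ell(x)$. This gives an order
    $\prec$, refining Bruhat order, in which each pair is consecutive. Put $E =
    N_{\preceq sx}/N_{\prec x}$. For $f \in R^s$, the polynomial $f \otimes 1 - 1
    \otimes x^{-1}f$ kills both layers of $E$. It therefore kills $E$, because
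    $\Hom(R_{sx},R_x) = 0$. Let $E'$ be the free right $R$-module $E$ with the new
    left action $f \cdot n = n\,(x^{-1}f)$, $f \in R$. Then $E'$ is a direct sum
    of copies of $R_x$, and $R^s$ acts in the same way on $E$ and $E'$. Thus $B_s
    \otimes_R E = B_s \otimes_R E'$, and (\ref{E:Bs}) gives an exact sequence
    \begin{equation*}
        0 \to E' \to B_s \otimes_R E \to R_s \otimes_R E' \to 0.
    \end{equation*}
    As $B_s \otimes_R -$ is exact, $B_s \otimes_R N$ has a flag. Its layers at $x$
    and $sx$ are both naturally isomorphic to $E$ as right modules, and a strict
    homomorphism is surjective on the subquotients $E$.

    (b) The pairing $\partial_s(fg)$ makes $R$ a self-dual free $R^s$-module, so
    \begin{equation*}
        \Hom(B_s \otimes_R M, N) = \Hom_{R^s \otimes R}(M,N)
            = \Hom(M, B_s \otimes_R N),
    \end{equation*}
    naturally in $N$. By (a), this reduces the claim to the case $B(v) = R$, where
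    it holds because $\Hom(R,N) = N^e$.
\end{proof}

In particular $B(v)$ has a flag. Its layer at $x$ vanishes unless $x \leq v$, and
its layer at $v$ is $R_v$.

\section{Traces and logarithmic vector fields}\label{S:traces}

Throughout this section we assume (\ref{E:average}). By Lemmas \ref{L:summand} and
\ref{L:lift}(a), the functor $\mcO \otimes_R -$ preserves flags and strict
homomorphisms. In particular $\mcO$ has a flag. Let $\eta : \mcO \to R$ be the
restriction $a \mapsto a_e$ to the diagonal, and put
\begin{equation*}
    g_v = \prod_{t \leq w,\ tv > v} \alpha_t \qquad (v \in W).
\end{equation*}

\begin{lemma}\label{L:trace}
    For every $v \in W$ there is a function $\sigma_v : W \to R$, vanishing
    outside $[e,v]$, such that $\sigma_v(v) = g_v$ and
    \begin{equation}\label{E:trace}
        \sum_{u \in W} \sigma_v(u)\, \nabla(uh) \in \delta_e(J)
            \quad\text{for all } h \in R.
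    \end{equation}
\end{lemma}
\begin{proof}
    The bimodule $\mcO \otimes_R R_v \subseteq \bigoplus_{x \leq w} R_{xv}$ has a
    flag. The map $\eta \otimes 1$ identifies its layer at $v$ with the ideal
    \begin{equation*}
        \mathfrak{a} = \{a_e : a \in \mcO,\ a_x = 0 \text{ for all } x \leq w
            \text{ with } xv \succ v\}
    \end{equation*}
    of $R_v = R$. So $\mathfrak{a}$ is free, and hence principal. We can make
    elements of $\mathfrak{a}$ by multiplying together one linear form vanishing
    on $\Gamma_x$ for each $x \leq w$ with $xv \succ v$. By (L), the greatest
    common divisor of all these elements is $g_v$. Hence $g_v \in \mathfrak{a}$.

    Let $M = B(v)$, and let $\pi : M \to M^v = R_v$ be the projection. Since $\pi$
    is strict, so is $1 \otimes \pi : \mcO \otimes_R M \to \mcO \otimes_R R_v$, and
    therefore so is $\eta \otimes \pi : (\mcO \otimes_R M)_{\preceq v} \to
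    \mathfrak{a}$. By Lemma \ref{L:lift}(b), there is a homomorphism
    \begin{equation*}
        \phi : M \to \mcO \otimes_R M \quad\text{with}\quad
        (\eta \otimes \pi)\phi = g_v \pi.
    \end{equation*}
    Let $\sigma_v(u)$ be the trace of the endomorphism $(\eta \otimes 1)\phi$ of
    $M$ on the free left module $M^u$. Then $\sigma_v$ vanishes outside $[e,v]$,
    and $\sigma_v(v) = g_v$.

    Choose a left basis $m_i$ of $M$ adapted to its flag. Given $h \in R$, write
    \begin{equation*}
        m_i h = \sum_j \Lambda_{ij} m_j, \qquad
        \phi(m_i) = \sum_j \Phi_{ij} \otimes m_j,
    \end{equation*}
    with $\Lambda_{ij} \in R$, and lift the $\Phi_{ij}$ from $\mcO$ to $R \otimes
    R$. The identity $\phi(m_i h) = \phi(m_i)h$ says that $\Lambda(p)\Phi(p,p')
    \equiv \Phi(p,p')\Lambda(p')$ modulo $J$. Taking traces, we find that
    \begin{equation*}
        F(p,p') = \tr\bigl((\Lambda(p) - \Lambda(p'))\, \Phi(p,p')\bigr)
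    \end{equation*}
    belongs to $J$. By the product rule, $\delta_e F(p) = \tr(\nabla\Lambda(p)\,
    \Phi(p,p))$. Now $\Phi(p,p)$ is the matrix of $(\eta \otimes 1)\phi$. Both it
    and $\Lambda$ are block triangular with respect to the flag, and the diagonal
    block of $\Lambda$ at $u$ is the scalar $uh$. So $\delta_e F$ is the sum in
    (\ref{E:trace}).
\end{proof}

\begin{prop}\label{P:identity}
    The arrangement $\mcA_e$ is free, and $\delta_e(J) = \Der(\mcA_e)$.
\end{prop}
\begin{proof}
    Consider the $R$-module of \emph{splines}
    \begin{equation*}
        \mcS = \{\sigma : W \to R \ :\ \alpha_t \text{ divides } \sigma(u) -
            \sigma(tu) \text{ for all } u \in W \text{ and } t \leq w\}.
    \end{equation*}
    We first show that $\sigma_v \in \mcS$. Fix $u \in W$ and $t \leq w$, and let
    $p$ be a general point of $H_t$, so that its stabilizer is $\{e,t\}$. Choose
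    $h \in R$ with gradient $u^{-1}\alpha_t$ at $u^{-1}p$, and gradient zero at the
    other points of the orbit $Wp$. The vector field (\ref{E:trace}) takes the
    value $(\sigma_v(u) - \sigma_v(tu))(p)\, \alpha_t$ at $p$. This value lies in
    $H_t$, so it is zero, as required.

    If $\sigma \in \mcS$ and $v$ is the last element for $\prec$ with $\sigma(v)
    \neq 0$, then $g_v$ divides $\sigma(v)$. We can subtract a multiple of
    $\sigma_v$ and repeat. So the triangular family $\{\sigma_v\}$ is a basis of
    $\mcS$, and (\ref{E:trace}) holds for every spline.

    Let $\lambda_1,\ldots,\lambda_l$ be an orthonormal basis of $V$. Taking $h =
    \lambda_j$ in (\ref{E:trace}), we get an $R$-linear map
    \begin{equation*}
        \mcS^l \to \delta_e(J) \subseteq \Der(\mcA_e), \qquad
        (\sigma^1,\ldots,\sigma^l) \mapsto
            \frac{1}{|W|} \sum_{j,u} \sigma^j(u)\, u\lambda_j.
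    \end{equation*}
    For $\theta \in \Der(\mcA_e)$, the functions $\sigma^j(u) = (\theta,
    u\lambda_j)$ are splines, since $\sigma^j(u) - \sigma^j(tu)$ is a multiple of
    $(\theta,\alpha_t)$. They depend linearly on $\theta$, and the map above sends
    them back to $\theta$. Thus $\Der(\mcA_e)$ equals $\delta_e(J)$ and is
    projective. Being graded, it is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ci}]
    Choose $G_1,\ldots,G_l \in J$ such that the $\delta_e G_i$ form a basis of
    $\Der(\mcA_e)$. As $G_i$ vanishes on the diagonal, we can write $G_i = \sum_j
    a_{ij}\,(p_j - p'_j)$ in orthonormal coordinates. Let $\Delta$ be the image of
    $\det(a_{ij})$ in $\mcO$. By Cramer's rule, $\Delta$ is killed by every $p_j -
    p'_j$, so it lies in the first layer $\mcO^e$. By Saito's criterion, $\Delta_e$
    is a non-zero scalar multiple of $g_e = \prod_{t \leq w} \alpha_t$. Any $a \in
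    \mcO^e$ is determined by $a_e$, and $g_e$ divides $a_e$ because $a_e \equiv a_t
    = 0$ modulo $\alpha_t$ for $t \leq w$. Hence $\mcO^e = R\Delta$. Since $\mcO$
    has a flag, $\mcO/\mcO^e$ is a free left module, and so $\Delta \notin
    R_+\mcO$.

    Setting $p = 0$, write $\mcO/R_+\mcO = R/K$. This ring has Hilbert series
    $P_w(q)$ by Lemma \ref{L:summand}, and we have just shown that the matrix
    $(a_{ij}(0,p'))$ satisfies the hypothesis of Theorem \ref{T:wiebe}. So $K$ is
    generated by a homogeneous regular sequence, say of degrees
    $d_1+1,\ldots,d_l+1$. It follows that $P_w(q) = \prod_i [d_i+1]_q$, and in
    particular $\sum_i d_i = \ell(w)$. Since $\mcO$ is free, $K = J/R_+J$. By
    Nakayama's lemma the generators of $K$ lift to homogeneous generators
    $F_1,\ldots,F_l$ of $J$.

    Near a general point of $\Gamma_w$, the ideal $J$ is also generated by the
    coordinates of $p - wp'$. So the vectors $\delta_w F_i$ span $V$ at that
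    point, and are independent over $R$. Their degrees sum to $\ell(w) =
    |\mcI(w)|$, so they form a basis of $\Der(\mcI(w))$ by Saito's criterion.
\end{proof}

\section{Fixed spaces and nbc-sets}\label{S:converse}

We no longer assume (\ref{E:average}). For $x \leq w$, we compare two functions of
a subspace $X \subseteq V$:
\begin{equation*}
    b_x(X) = b_{\mcA_x}(X) \qquad\text{and}\qquad
    n_x(X) = |\{z \leq w : \Fix(zx^{-1}) = X\}|.
\end{equation*}
By the definition of $\mcA_x$, they agree in codimensions zero and one.

\begin{lemma}[\cite{HLSS09}]\label{L:HLSS}
    If $X$ lies in no hyperplane $H_t$ with $x < tx \leq w$, then $n_x(X) \geq
    b_x(X)$.
\end{lemma}
\begin{proof}
    By hypothesis $(\mcA_x)_X = \mcI(x)_X$, so $b_x(X) = b_{\mcI(x)}(X)$. Take a
    reduced word $x = s_1 \cdots s_n$, and order $\mcI(x)$ as
    $H_{t_1},\ldots,H_{t_n}$, where $t_i = s_1 \cdots s_i \cdots s_1$. To an
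    nbc-set with indices $i_1 < \cdots < i_k$ and intersection $X$, assign $g =
    t_{i_1} \cdots t_{i_k}$. Then $\Fix(g) = X$. Also $gx \leq x \leq w$, since
    $gx$ is obtained by deleting the letters $i_1,\ldots,i_k$ from the word. The
    assignment is injective: $i_k$ is the largest $i$ with $\Fix(g) \subseteq
    H_{t_i}$, and the other indices are recovered in the same way from
    $gt_{i_k}$.
\end{proof}

Let $f$ be a finitely supported function on subspaces, and let $H$ be a
hyperplane. Put
\begin{equation*}
    f^H(X) = \sum_{Y \not\subseteq H,\ Y \cap H = X} f(Y) \qquad (X \subseteq H).
\end{equation*}
We call $f$ \emph{$H$-balanced} if $f = f^H$ on subspaces of $H$. In this case
\begin{equation}\label{E:balanced}
    \sum_X f(X)\, q^{\codim X} = (1+q^{-1}) \sum_{X \subseteq H} f(X)\, q^{\codim X}.
\end{equation}
If $H \in \mcA$ then $b_{\mcA}$ is $H$-balanced. To see this, put $H$ last in the
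order. Then adding $H$ is a bijection from the nbc-sets whose intersection is not
in $H$ to those whose intersection is.

\begin{lemma}\label{L:edge}
    Let $x$ and $y = tx$ lie in $[e,w]$, and let $H = H_t$. If $n_y = b_y$, then
    $n_x$ is $H$-balanced and agrees with $b_y$ on subspaces of $H$.
\end{lemma}
\begin{proof}
    For any $z$, the spaces $\Fix(zx^{-1})$ and $\Fix(zy^{-1}) = \Fix(zx^{-1}t)$
    have the same intersection with $H$, and their dimensions have opposite
    parity. So exactly one of them lies in $H$, and it is the intersection of the
    other with $H$. This shows that $n_x = n_y^H$ and $n_y = n_x^H$ on subspaces of
    $H$. Since $n_y = b_y$ is $H$-balanced, all four functions agree there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:descend}]
    We show by descending induction on $x$ that $\mcA_x$ is free with coexponents
    $d_1,\ldots,d_l$, and that $n_x = b_x$. For $x = w$, Lemma \ref{L:HLSS} gives
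    $n_w \geq b_w$. Equality holds because
    \begin{equation*}
        \sum_X n_w(X) = |[e,w]| = \prod_i (1+d_i) = Q_{\mcA_w}(1) = \sum_X b_w(X).
    \end{equation*}

    Now let $x < w$, and put $\varepsilon = n_x - b_x$. Call $H_t$ \emph{ascending}
    if $x < tx \leq w$. By induction and Lemma \ref{L:edge}, $\varepsilon$ is
    balanced for every ascending hyperplane. Fix one such hyperplane $H = H_t$, and
    let $y = tx$. Lemma \ref{L:edge} and (\ref{E:balanced}) give
    \begin{equation*}
        \sum_X \varepsilon(X)\, q^{\codim X} = Q_{\mcA_y}(q) - Q_{\mcA_x}(q).
    \end{equation*}

    Suppose $\varepsilon \neq 0$, and let $X$ be any subspace of least codimension
    $r$ with $\varepsilon(X) \neq 0$. Then $r \geq 2$. Balancing shows that $X$
    lies in no ascending hyperplane, so $\varepsilon(X) > 0$ by Lemma
    \ref{L:HLSS}. Consequently
    \begin{equation}\label{E:lowest}
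        \text{if } \varepsilon \neq 0, \text{ then }
        Q_{\mcA_y}(q) - Q_{\mcA_x}(q) = cq^r + O(q^{r+1})
        \text{ with } c > 0,\ r \geq 2.
    \end{equation}

    Whether or not $\varepsilon$ is zero, the coefficient of $q^2$ in $Q_{\mcA_x}$
    is therefore at most that in $Q_{\mcA_y}$. Also, $\varepsilon$ is $H$-balanced
    and vanishes in codimension one, so it vanishes on the hyperplanes of $H$. On
    these we have $b_x = n_x = b_y$, which means that $\mcA_x$ and $\mcA_y$ have
    the same multirestriction to $H$. By Theorem \ref{T:AY}, $\mcA_x$ is free with
    the same coexponents as $\mcA_y$. Hence $Q_{\mcA_x} = Q_{\mcA_y}$, and
    (\ref{E:lowest}) forces $\varepsilon = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Condition (b) implies (a), since a product of $q$-integers is palindromic, and it
implies (c) on setting $q = 1$. By Theorem \ref{T:ci}, Equation (\ref{E:average})
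implies (b). We have already noted that (a) implies (\ref{E:average}), so it
remains to deduce (\ref{E:average}) from (c).

Consider the Bruhat graph on $[e,w]$, whose edges are the pairs $\{x,tx\}$.
Counting each edge at its upper end, we find $\sum_{x \leq w} \ell(x)$ edges. If
(c) holds, then by Theorem \ref{T:descend} every vertex $x$ has degree $|\mcA_x| =
\sum_i d_i = \ell(w)$. So the number of edges is also $\frac12 \ell(w)\,|[e,w]|$.
\qed

\section{Further directions}\label{S:further}

Slofstra ends \cite{Sl15} by asking whether three of the theorems stated there
extend to all finite Coxeter groups. Theorem \ref{T:main} answers this for the
factorization of $P_w(q)$ and for the freeness criterion. We have not considered
the third theorem, on supersolvability. Since our proof never adds or deletes a
hyperplane, it also leaves open the following question.

\begin{question}
    Is there a uniform proof that $\mcI(w)$ is inductively free when $w$ is
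    rationally smooth?
\end{question}

For the longest element, this asks for a uniform proof of the theorem of Barakat
and Cuntz \cite{BC12} on Coxeter arrangements.

\end{document}
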